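# A short proof of the coordinatization theorem for Jordan algebras containing $H_2(F)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laliena, López Solís and Shestakov described all unital Jordan algebras that contain the symmetric $2\times2$ matrices as a unital subalgebra. We give a short, self-contained proof. A five-row table shows that their cubic axioms say exactly that one family of operators consists of derivations. The table serves both directions of the theorem, and the linearized Jordan identity follows by applying these derivations twice. We also remove the hypothesis $\sqrt{-1}\in F$, show that the quartic axiom is redundant, and supply a condition that is needed in characteristic 3.

## 1. The theorem

Throughout, $F$ is a field of characteristic different from 2, and $(x,y,z)=(xy)z-x(yz)$. A *Jordan algebra* is a commutative algebra satisfying $(x^2,y,x)=0$. An *$H_2$-algebra* is a unital Jordan algebra containing the Jordan algebra $H_2(F)$ of symmetric $2\times 2$ matrices as a unital subalgebra.

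We use the basis
$$I=e_{11}+e_{22},\qquad p=e_{11}-e_{22},\qquad q=e_{12}+e_{21},\qquad k=e_{12}-e_{21}$$
of $M_2(F)$. The matrices $p,q,k$ anticommute in pairs, and
$$p^2=q^2=-k^2=I,\qquad pq=k,\qquad pk=q,\qquad qk=-p .$$

A *bracket algebra* is a commutative unital $\mathbb Z_2$-graded algebra $S=S_0\oplus S_1$ with a partial bilinear anticommutative bracket
$$\{S_i,S_j\}\subseteq S_{i+j+1},\qquad (i,j)\ne(1,1),$$
such that $\{1,S\}=0$. Define $J(S)=H_2(F)\otimes S_0\oplus Fk\otimes S_1$, with product
$$(a\otimes x)(b\otimes y)=\tfrac12(ab+ba)\otimes xy+(ab-ba)\otimes\{x,y\}.$$
The last term is omitted when $a,b\in Fk$. This is a commutative algebra containing $H_2(F)\otimes1$ as a unital subalgebra.

To remove numerical factors, write $[x,y]=2\{x,y\}$. For $a,b\in\{I,p,q,k\}$ the product becomes
$$(a\otimes x)(b\otimes y)=\begin{cases}ab\otimes xy&\text{if }ab=ba,\\ ab\otimes[x,y]&\text{if }ab=-ba.\end{cases}\tag{1}$$

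Consider the following identities, each imposed on the homogeneous elements for which its brackets are defined:
$$(x,y,z)=[y,[x,z]],\tag{B1}$$
$$[z,xy]=[z,x]y+x[z,y],\tag{B2}$$
$$[z,xy]+[x,yz]+[y,zx]=0,\tag{B3}$$
$$([x,y],z,t)+([t,x],z,y)+([y,t],z,x)=0\qquad(x,y\in S_0,\ z,t\in S_1),\tag{B4}$$
$$[n,n^2]=0\qquad(n\in S_1).\tag{B5}$$
Identity (B2) with $x=y=1$ already forces $[1,S]=0$, so that part of our definition is no extra restriction.

**Theorem.**

**(a)** Every $H_2$-algebra is isomorphic to $J(S)$, compatibly with the copies of $H_2(F)$, for some Jordan bracket algebra $S$ satisfying (B1)–(B5).

Conversely, let $S$ be a Jordan bracket algebra satisfying (B1)–(B3). Then:

**(b)** $J(S)$ satisfies the fully linearized Jordan identity. It is a Jordan algebra if and only if (B5) holds, and (B5) is automatic when $\operatorname{char}F\ne3$.

**(c)** $S$ satisfies (B4).

**(d)** The bracket extends to an odd anticommutative bracket satisfying (B1)–(B3) on all of $S$ if and only if $J(S)$ is isomorphic to the algebra $H_2(A,*)$ of hermitian matrices over a unital associative algebra with involution.

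**(e)** The bracket is zero if and only if $J(S)$ is isomorphic to the Jordan algebra of a symmetric bilinear form on a module over a unital commutative associative algebra.

### Previous results

Jacobson's coordinatization theorem [J, Ch. III] treats $H_n(F)$ for $n\ge3$. For $n=2$, McCrimmon–Neher [MN] and Neher–Tocón [NT] proved hermitian and Clifford coordinatization theorems under additional hypotheses, and classified simple and graded-simple systems. Coordinates with a partially determined skew product also occur for Lie algebras graded by $C_2$. In that setting Benkart and Yoshii [BY, §2] showed, in characteristic 0, that the symmetrized coordinate algebra is Jordan.

The general theorem is due to Laliena, López Solís and Shestakov [LLS]. They assume $\sqrt{-1}\in F$ and take (B1)–(B4) as axioms, writing (B2) and (B3) as one chain of equalities. They also give (d) and (e).

Theirs is the only earlier proof of the general theorem that I know. Its direct part uses the classification of $H_2(F)$-bimodules and a function of Pchelintsev and Shestakov, and derives the axioms by separate calculations. Its converse expands the linearized Jordan identity into 48 tensor terms. The cases with at most one odd argument are reduced to the associative case through a free algebra, and five further cases are computed individually.

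### What is new

The main contribution is the proof of (a) and (b). Lemma 2 identifies (B1)–(B3) with a derivation property, and it is used in both directions. Lemma 1 replaces the 48-term expansion and its case analysis by a short formal argument. No representation theory, free algebra or result of [LLS] is used.

The statement improves in three ways.

* No square root of $-1$ is required in $F$.
* Axiom (B4) is redundant. We prove (c) only to recover the full statement of [LLS].
* Characteristic 3 is settled. The proof in [LLS] verifies the fully linearized Jordan identity, which (b) also gives. In characteristic 3 this is weaker than $(x^2,y,x)=0$, and Section 6 shows that the converse as printed in [LLS] needs (B5) there.

The operator identities (2) and (3) and the Peirce grading in Section 4 are classical [J], and we reprove them. The idea of approaching the Jordan identity through derivations $L_xL_y-L_yL_x$ appears in Osborn [O] and, for axial algebras, in Desmet [D]. The constructions used for (d) and (e) are those of [LLS].

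## 2. A criterion for the Jordan identity

In a commutative algebra let $L_x$ be multiplication by $x$, and put
$$D_{x,y}=L_xL_y-L_yL_x,\qquad f(x,y,z;w)=(D_{x,yz}+D_{y,zx}+D_{z,xy})w.$$
The function $f$ is symmetric in $x,y,z$, and $f=0$ is the fully linearized Jordan identity.

The Jordan identity itself says that $\varphi(x):=D_{x,x^2}$ vanishes. Expanding gives
$$\varphi(x+y)w=\varphi(x)w+\varphi(y)w+f(x,x,y;w)+f(x,y,y;w).\tag{2}$$
If $\varphi=0$, then comparing $y$ with $-y$ and polarizing gives $f=0$. If $f=0$, then $\varphi$ is additive. Hence:

> $(\dagger)$ A commutative algebra is Jordan if and only if $f=0$ and $\varphi$ vanishes on a spanning set.

In particular, Jordan algebras remain Jordan under extension of scalars.

Next, $f(x,y,z;w)$ is $x((yz)w)+y((zx)w)+z((xy)w)$ minus an expression symmetric in all four variables. Therefore
$$f(x,y,z;w)-f(x,y,w;z)=D_{z,w}(xy)-(D_{z,w}x)y-x(D_{z,w}y).\tag{3}$$
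In particular, every $D_{z,w}$ in a Jordan algebra is a derivation.

**Lemma 1.** *Let $J=J^+\oplus J^-$ be a commutative unital algebra, where $J^+$ is a Jordan subalgebra and $J^-$ is a subspace. Let $P\in J^+$ satisfy $P^2=1$ and $PJ^-=0$. Suppose that, for every $x\in J$, we have $D_{P,Px}=0$ and $D_{P,x}$ is a derivation. Then $f=0$ on $J$.*

*Proof.* For $v\in J^-$, the derivation $\delta=D_{v,P}$ sends $P$ to $v$. For all $x,y$ we have
$$f(P,P,x;y)=2D_{P,Px}\,y+D_{x,1}\,y=0.$$
Apply $\delta$ and use the Leibniz rule. The terms containing $\delta x$ or $\delta y$ vanish by the same identity, leaving $2f(P,v,x;y)=0$.

By (3), $f(P,x,y;z)=f(x,y,z;P)$, so this expression is symmetric in $x,y,z$. It therefore vanishes when any of $x,y,z$ lies in $J^-$. It also vanishes when all three lie in $J^+$. Thus $f$ vanishes whenever one of its four arguments is $P$.

Applying $\delta$ once more shows that $f$ vanishes whenever one of its four arguments lies in $J^-$. Since $f$ vanishes on $J^+$, it vanishes on $J$. ∎

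## 3. The axioms as a derivation rule

Let $S$ be any bracket algebra. In $J=J(S)$ put
$$P=p\otimes1,\qquad J^+=I\otimes S_0\oplus p\otimes S_0,\qquad J^-=q\otimes S_0\oplus k\otimes S_1.$$
By (1), this is a $\mathbb Z_2$-grading, and $J^+=(FI+Fp)\otimes S_0\cong S_0\times S_0$. The operator $L_P$ is zero on $J^-$, and on $J^+$ it multiplies the matrix factor by $p$. Hence
$$PJ^-=0,\qquad PJ\subseteq J^+,\qquad D_{P,W}=0\quad(W\in J^+).\tag{4}$$

**Lemma 2.** *$S$ satisfies (B1)–(B3) if and only if $D_{P,W}$ is a derivation of $J(S)$ for every $W\in J(S)$.*

*Proof.* By (4), we need only consider $\delta=D_{P,W}$ for $W=d\otimes z$ with $d\in\{q,k\}$. Put $c=pd$. Thus
$$(d,c)=(q,k)\ \text{ for }z\text{ even},\qquad (d,c)=(k,q)\ \text{ for }z\text{ odd}.$$
Let $X=a\otimes x$. Then $\delta X=-W(PX)$ for $a\in\{I,p\}$, and $\delta X=P(WX)$ for $a\in\{c,d\}$. Since $-dp=pd=c$, rule (1) gives
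$$\delta(a\otimes x)=\begin{cases}ca\otimes[z,x]&\text{if }a\in\{I,c\},\\ ca\otimes zx&\text{if }a\in\{p,d\}.\end{cases}\tag{5}$$

Let also $Y=b\otimes y$. By (1) and (5), each of $\delta(XY)$, $(\delta X)Y$ and $X(\delta Y)$ has the form $cab\otimes u$. The table lists $u$. Up to interchanging $X$ and $Y$, it covers all pairs of basis matrices $a,b$. The two minus signs come from $acb=-cab$.

| Row | $a,\ b$ | $\delta(XY)$ | $(\delta X)Y$ | $X(\delta Y)$ |
|---|---|---|---|---|
| 1 | $a,b\in\{I,c\}$ | $[z,xy]$ | $[z,x]y$ | $x[z,y]$ |
| 2 | $a=I,\ b\in\{p,d\}$ | $z(xy)$ | $[[z,x],y]$ | $x(zy)$ |
| 3 | $a=c,\ b\in\{p,d\}$ | $z[x,y]$ | $[z,x]y$ | $[x,zy]$ |
| 4 | $a=b\in\{p,d\}$ | $[z,xy]$ | $[zx,y]$ | $-[x,zy]$ |
| 5 | $a=p,\ b=d$ | $[z,[x,y]]$ | $(zx)y$ | $-x(zy)$ |

Every bracket in the table is defined, because it arises from a product in $J(S)$. The equation $\delta(XY)=(\delta X)Y+X(\delta Y)$ is an instance of (B1) in rows 2 and 5, of (B2) in rows 1 and 3, and of (B3) in row 4. So the axioms imply that $\delta$ is a derivation.

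Conversely, every defined instance of an axiom occurs in the table.

* (B1) is skew in $x,z$, which cannot both be odd, so we may take $x$ even. It is then defined exactly when $z$ is odd or $y$ is even. These instances form row 2.
* (B2) is defined exactly when $z$ is even or both $x,y$ are even. These instances form row 1.
* (B3) is symmetric, so we may take $x,y$ of equal parity. It is then defined exactly when $x,y$ are even or $z$ is odd. These instances form row 4. ∎

**Proof of (b).** By (4) and Lemma 2, Lemma 1 applies, so $f=0$ on $J(S)$. By $(\dagger)$, it remains to compute $\varphi(a\otimes x)$ for basis matrices $a$. Since $(a\otimes x)^2=\pm I\otimes x^2$, rule (1) gives
$$\varphi(a\otimes x)(b\otimes y)=\begin{cases}\pm ab\otimes D_{x,x^2}\,y&\text{if }ab=ba,\\ \pm ab\otimes\big([x,x^2y]-x^2[x,y]\big)&\text{if }ab=-ba.\end{cases}$$
The first expression is zero because $S$ is Jordan. The second equals $\pm ab\otimes[x,x^2]y$ by (B2).

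For even $x$, (B2) gives $[x,x^2]=2x[x,x]=0$. So (B5) is sufficient for $J(S)$ to be Jordan. Taking $a=k$, $b=p$ and $y=1$ shows that it is necessary. Finally, (B3) gives $3[x,x^2]=0$, so (B5) is automatic outside characteristic 3. ∎

## 4. Finding the coordinates

**Proof of (a).** Let $J$ be an $H_2$-algebra, and let $P,Q\in J$ be the copies of $p,q$. In $J$ we have $P^2=Q^2=1$ and $PQ=0$.

*Step 1: two gradings.* Let $s\in\{P,Q\}$. The identity $f(s,s,x;\,\cdot\,)=0$ gives $D_{s,sx}=0$, that is,
$$L_s\text{ commutes with }L_u\text{ for every }u\in sJ.\tag{6}$$
Evaluating $D_{s,sx}$ at $s$ gives $L_s^3=L_s$. So $J=sJ\oplus\ker L_s$, and $L_s^2$ is the projection onto $sJ$.

By (6), multiplication by an element of $sJ$ preserves both summands. For $x,y\in\ker L_s$ we have $0=f(s,x,y;s)=s(s(xy))-xy$, so $xy\in sJ$. Thus $s$ defines a $\mathbb Z_2$-grading of $J$ with even part $sJ$ and odd part $\ker L_s$.

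Since $Q$ is odd for the grading defined by $P$, the projection $L_Q^2$ preserves that grading. The two gradings therefore combine into a $\mathbb Z_2^2$-grading $J=\bigoplus J_{ij}$, with $P\in J_{01}$ and $Q\in J_{10}$.

Put $Z=J_{00}$ and $N=J_{11}$. On $PJ=J_{00}\oplus J_{01}$, the operator $L_P$ has square 1 and interchanges the summands. The same holds for $L_Q$ on $QJ=J_{00}\oplus J_{10}$. So both operators are injective on $Z$, and
$$J=Z\oplus PZ\oplus QZ\oplus N.$$

*Step 2: the products.* Let $x,y\in Z$ and $n\in N$. By (6),
$$x(sy)=s(xy),\qquad (sx)(sy)=s\big((sx)y\big)=s(s(xy))=xy\qquad(s=P,Q).\tag{7}$$
The grading allows us to define $[x,y]\in N$ and $[x,n]=-[n,x]\in Z$ by
$$(Px)(Qy)=[x,y],\qquad (Px)n=Q[x,n].\tag{8}$$
Since $L_P$ kills $QZ\oplus N$, brackets with $1$ vanish.

The derivation $D_{Q,P}$ kills $Z\oplus N$ and sends $P\mapsto Q$ and $Q\mapsto-P$. Applying it to $(Px)(Py)=xy$ and to the second equation of (8) gives
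$$[y,x]+[x,y]=0,\qquad (Qx)n=-P[x,n].\tag{9}$$

*Step 3: the algebra $S$.* Let $S_0=Z$ and $S_1=N$. Give $S$ the bracket (8) and the product of $J$, but change the sign of the product on $N\times N$. Then $S$ is Jordan, because it is isomorphic to the subalgebra $Z\oplus iN$ of $J\otimes F[i]$, where $F[i]=F[t]/(t^2+1)$.

Comparing (7)–(9) with (1) shows that
$$I\otimes x\mapsto x,\qquad p\otimes x\mapsto Px,\qquad q\otimes x\mapsto Qx,\qquad k\otimes n\mapsto n$$
is an isomorphism $J(S)\to J$. The sign change on $N\times N$ accounts for $k^2=-I$.

Since $J$ is Jordan, every $D_{P,W}$ is a derivation. Lemma 2 gives (B1)–(B3), and then (b) gives (B5). Identity (B4) follows from (c), proved next. ∎

If this construction is applied to a Jordan algebra $J(S)$, with $P=p\otimes1$ and $Q=q\otimes1$, then $Z=I\otimes S_0$ and $N=k\otimes S_1$, and we recover $S$ with its bracket. So *the triple $(J,P,Q)$ determines $S$ up to isomorphism.*

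## 5. The supplementary statements

**Proof of (c).** For even $x$, the map $\operatorname{ad}_x=[x,\cdot\,]$ is defined on all of $S$, and it is a derivation by (B2). For even $x,u$ and any $s\in S$, (B1) gives
$$(\operatorname{ad}_x\operatorname{ad}_u-\operatorname{ad}_u\operatorname{ad}_x)s=(u,x,s)-(x,u,s)=D_{x,u}s.$$
Note that $(y,s,t)=-D_{y,t}s$ in any commutative algebra. So for $y$ even and $t$ odd, (B1) says that $D_{y,t}=\operatorname{ad}_{[y,t]}$. Hence
$$D_{[x,y],t}+D_{y,[x,t]}=\operatorname{ad}_xD_{y,t}-D_{y,t}\operatorname{ad}_x=D_{x,[y,t]}.$$
Evaluating at $z$ gives (B4). ∎

**Proof of (d).** Let $(A,\diamond)$ be a unital associative algebra with involution $*$. Grade it by symmetric and skew elements, and put
$$xy=\tfrac12(x\diamond y+y\diamond x),\qquad [x,y]=\tfrac12(x\diamond y-y\diamond x).$$
This gives a Jordan bracket algebra $S_A$ whose bracket is defined everywhere. In it, (B1)–(B3) are the usual commutator identities. The symmetrized product of $M_2(F)\otimes A$ is (1), so $J(S_A)=H_2(A,*)$.

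Suppose that the bracket of $S$ extends as in (d), and put $x\diamond y=xy+[x,y]$. The associator of $\diamond$ is
$$\big((x,y,z)+[[x,y],z]-[x,[y,z]]\big)+\big([xy,z]+[x,y]z-[x,yz]-x[y,z]\big).$$
By (B1), the first group equals $(x,y,z)-(x,z,y)-(y,x,z)$, which is zero by commutativity. The second group is zero by (B2). Since the bracket is odd, the map acting as $(-1)^i$ on $S_i$ is an involution of $A=(S,\diamond)$. Thus $S=S_A$ and $J(S)=H_2(A,*)$.

Conversely, suppose that $J(S)$ is the algebra of hermitian elements of a unital associative algebra $B$ with involution. In $B$, the hermitian elements $P,Q$ anticommute and have square 1. They therefore generate a copy of $M_2(F)$ on which the involution is transposition. Its matrix units give $B=M_2(F)\otimes A$, where the centralizer $A$ is stable under the involution. Hence $J(S)\cong J(S_A)$ by an isomorphism preserving $P$ and $Q$. So $S\cong S_A$, and the bracket extends. ∎

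**Proof of (e).** Suppose that the bracket is zero. Then (B1) gives $(S_0,S_0,S_0)=(S_0,S,S_1)=0$. So $S_0$ is associative, $S_1$ is an $S_0$-module, and the product $S_1\times S_1\to S_0$ is $S_0$-bilinear. By (1), $J(S)$ is the algebra of the form $xx'+yy'-nn'$ on the module $S_0\oplus S_0\oplus S_1$.

Conversely, let $J(S)=A\oplus V$ be the algebra of a symmetric bilinear form on an $A$-module $V$. All associators lie in $V$, so $P=(Q,Q,P)$ and $Q=(P,P,Q)$ are orthonormal elements of $V$. The construction of Section 4 then gives $Z=A$ and $N=\{P,Q\}^{\perp}\subseteq V$. Both products in (8) vanish, so the bracket is zero. ∎

## 6. Condition (B5) is needed in characteristic 3

Let $F$ be any field of characteristic 3, and let
$$S=F[n,w]/(n^3,nw,w^2),\qquad S_0=\langle1,n^2,w\rangle,\qquad S_1=Fn.$$
Set $[n,n^2]=-[n^2,n]=w$, and let all other defined brackets of basis elements be zero.

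Identities (B1)–(B3) hold whenever an argument is $1$. For the other cases, give $n$ weight 1 and $w$ weight 3. Both operations add weights, and $S$ is zero in weights above 3. So only $x=y=z=n$ remains. There (B1) and (B2) are undefined, and (B3) reads $3w=0$.

Thus $S$ satisfies (B1)–(B3), and it satisfies (B4) because it is associative. But for $X=k\otimes n$, rule (1) gives
$$(X^2P)X=q\otimes w\neq0=X^2(PX).$$
So $J(S)$ is not a Jordan algebra, and (B5) cannot be omitted from (b).
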